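\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\add}{a_{\rm dd}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Stability and Dispersion of Phonons in Dipolar Quantum Droplets at Finite Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum fluctuations give a dipolar Bose gas a real sound velocity in part of the droplet regime, where the Bogoliubov theory predicts an instability. This settles the stability only at infinite wavelength. We reduce the self-consistent one-loop (Beliaev) theory at arbitrary momentum to a single pole equation with convergent integrals. We prove that this equation has no growing solution at any momentum if the sound velocity is real and the quantum depletion is at most $5\%$. We then obtain the next term of the phonon dispersion in closed form for every direction. It contains a logarithm of the ratio of the axial and transverse sound velocities, and it fixes the gradient terms missing from the extended Gross-Pitaevskii equation. At the stability threshold, the damping of axial excitations is found in closed form for all momenta. For phonons it is proportional to $p^3$, in place of Beliaev's $p^5$, and is independent of the density.
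\end{abstract}
\maketitle

Self-bound droplets have been observed in gases of magnetic atoms \cite{Schmitt,Chomaz} and, more recently, of polar molecules \cite{Molecules}. In the atomic systems, collapse is prevented by the Lee-Huang-Yang (LHY) energy \cite{LHY,Lima}, through the mechanism proposed by Petrov for mixtures \cite{Petrov}. They are usually described by an extended Gross-Pitaevskii equation (EGPE), which includes this energy in the local density approximation \cite{Wachtler}. When the dipolar length $\add$ exceeds the scattering length $a_s$, however, some of the Bogoliubov modes that make up the LHY energy have imaginary frequencies.

For mixtures, Gu and Yin showed that the Beliaev self-energy \cite{Beliaev} restores a real sound velocity \cite{Gu}. Zhang and Yin obtained the corresponding result for dipoles \cite{ZY}. They removed the complex frequencies by a self-consistent shift of the contact coupling, and later developed the idea into a density-functional theory \cite{ZY2}. Their velocity agrees with superfluid hydrodynamics \cite{Lima}, and the long-wavelength damping of dipolar phonons was derived by Pastukhov \cite{Pastukhov}. Recent work has treated the one-loop velocity for integrable potentials \cite{DP} and the dipolar gas in a large-$N$ limit \cite{LN}. At finite momentum, the Beliaev spectrum is known for short-range interactions \cite{MS,Ronen}, as is the static gradient correction to the LHY term \cite{BN}. Damping rates are known for quasi-two-dimensional dipoles \cite{Wilson}. To our knowledge, the three-dimensional dipolar self-energy of Ref.~\cite{ZY} has been evaluated only in the limit $p\to0$.

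That limit does not decide the stability. Near the threshold the modes soften on a whole plane in momentum space, and the dipolar interaction is not analytic at the origin. A self-energy term such as $-p$ or $-p^2\ln(1/p)$ would overcome the kinetic energy and cause an instability while the sound velocity is still real. In this work we exclude this by an explicit inequality valid at all momenta. We also calculate the squared phonon energy through order $p^4$, derive the corresponding gradient terms of the EGPE, and find the axial damping rate at the threshold. All results refer to zero temperature and to one-loop order, the order of Ref.~\cite{ZY}.

\textit{Beliaev theory at finite momentum.} We set $\hbar=m=1$ and consider a uniform gas of total density $n$, polarized along $z$. With $x=q_z/q$, the interaction is $U(\bq)=4\pi[a_s+\add(3x^2-1)]$. We write $nU=b(y_0+x^2)$ and define
\begin{equation}
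b=12\pi n\add,\qquad y_0=\frac{a_s-\add}{3\add},\qquad
\lambda=\frac{b^{3/2}}{12\pi^2n}=2\sqrt{\frac{3n\add^3}{\pi}} .
\end{equation}
The droplet regime is $y_0<0$, and $\lambda$ is its small parameter.

We use density and phase variables, $\psi=\sqrt\rho\,e^{i\phi}$ \cite{Popov}. This change of variables preserves the poles order by order \cite{KOS} and avoids the infrared divergences of the individual Beliaev self-energies. The Lagrangian is
\begin{equation}\label{L}
L=-\int d^3r\Big[\rho\dot\phi+\frac{\rho(\nabla\phi)^2}{2}+\frac{(\nabla\rho)^2}{8\rho}\Big]
-\frac12\int_q U(\bq)|\rho_\bq|^2 ,
\end{equation}
where $\int_q=\int d^3q/(2\pi)^3$. Intermediate integrals are dimensionally regularized. Integration variables can then be shifted and pure powers of $q$ integrate to zero, which implements the usual renormalization of $a_s$.

Following Ref.~\cite{ZY}, we add a constant to $U$ in the propagators and subtract it as a counterterm of one-loop order. The reference modes are thus defined by
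\begin{equation}\label{modes}
u=b(y+x^2),\quad \varepsilon=\frac{q^2}{2},\quad
\omega=\sqrt{\varepsilon(\varepsilon+2u)},\quad S=\frac{\varepsilon}{\omega},\quad \tau=1-S^2,
\end{equation}
with $y\ge0$ to be fixed below. They satisfy $0<S\le1$, $\omega=S(\varepsilon+2u)$ and $\omega\tau=2Su$. Their depletion is
\begin{equation}\label{nd}
n_d=\int_q\frac{(1-S)^2}{4S}=\frac{\av{u^{3/2}}}{3\pi^2}=4\lambda nI_3,\qquad
I_l(y)=\int_0^1(y+x^2)^{l/2}dx,
\end{equation}
where $\av{\cdot}$ is the average over directions of $\bq$. The substitution $q=2\sqrt u\tan\alpha$ gives $S=\sin\alpha$ and, for any function $F$,
\begin{equation}\label{radial}
\int_q\frac{\tau}{\omega}F=\frac{2}{\pi^2}\av{u^{1/2}\!\int_0^{\pi/2}\!\!F\sin\alpha\,d\alpha},\qquad
\int_q\frac{\tau^2}{S}F=\frac{4}{\pi^2}\av{u^{3/2}\!\int_0^{\pi/2}\!\!F\sin\alpha\,d\alpha}.
\end{equation}

Let $\rho=n(1+\sigma)+\tilde\rho$ and $\phi=\Phi+\tilde\phi$. Here $(\sigma,\Phi)$ is a weak background wave with momentum $\bp$ and frequency $\Omega$, and $\theta$ will denote the angle between $\bp$ and $z$. The fluctuations are
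\begin{equation}
\tilde\rho_\bq=\sqrt{nS}\,(\hat c_\bq+\hat c^\dagger_{-\bq}),\qquad
\tilde\phi_\bq=\frac{\hat c_\bq-\hat c^\dagger_{-\bq}}{2i\sqrt{nS}} .
\end{equation}
The part of $(\nabla\rho)^2/8\rho$ quadratic in $\tilde\rho$ is $[\nabla\tilde\rho-\tilde\rho\nabla\ln(1+\sigma)]^2/[8n(1+\sigma)]$. Its term of order $\sigma^2$ has the mean value $\frac18|\sigma|^2\int_qS(q^2+p^2)$ per Fourier component. The fluctuation Hamiltonian linear in the background is
\begin{equation}
\hat H_1=\int d^3r\Big[\frac n2\sigma(\nabla\tilde\phi)^2
-\frac{\sigma(\nabla\tilde\rho)^2-\tilde\rho^2\nabla^2\sigma}{8n}
+\tilde\rho\,\nabla\Phi\cdot\nabla\tilde\phi\Big].
\end{equation}
It creates pairs with momenta $\bq$ and $\bq'=\bp-\bq$. A prime will mark a quantity taken at $\bq'$, and $E=\omega+\omega'$. Since the action is stationary in $\Phi$, we may use the tree-level continuity equation $\nabla\Phi=\bp\,\Omega\sigma/p^2$ in the loop. The pair amplitude is then $\sigma(P+\Omega R)$, with
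\begin{equation}
P=\frac{\bq\cdot\bq'+SS'(\bq\cdot\bq'-p^2)}{4\sqrt{SS'}},\qquad
R=\frac{\bp\cdot(S\bq'+S'\bq)}{2p^2\sqrt{SS'}} .
\end{equation}
Second-order perturbation theory adds $\frac12|\sigma|^2\int_q(P+\Omega R)^2/(E-\Omega)$ to the Lagrangian density, to be averaged over $\pm\Omega$. With $T=R+P/E$,
\begin{equation}
\frac12\sum_\pm\frac{(P\pm\Omega R)^2}{E\mp\Omega}=\frac{P^2}{E}+\frac{\Omega^2ET^2}{E^2-\Omega^2}.
\end{equation}
The tree term and the counterterm together give $\frac n2|\sigma|^2[\Omega^2/p^2-nU(\bp)-p^2/4]$. The pole equation is therefore
\begin{equation}\label{pole}
\Omega^2\,[1+M(\bp,\Omega)]=p^2\Big[nU(\bp)+\frac{p^2}{4}+K(\bp)\Big],
\end{equation}
where
\begin{equation}\label{MK}
M=\frac{p^2}{n}\int_q\frac{ET^2}{E^2-\Omega^2},\qquad
K=\frac1n\int_q\Big[\frac{S(q^2+p^2)}{4}-\frac{P^2}{E}\Big].
\end{equation}

We next put both integrals in convergent form. Equation (\ref{modes}) implies the two identities
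\begin{equation}\label{id}
E(S\pm S')=(\varepsilon\pm\varepsilon')(1\pm SS')\pm2SS'(u\pm u').
\end{equation}
Let $\gamma=(S+S')/(2\sqrt{SS'})$. We use the upper identity, together with $\bq\cdot\bq'=p^2/2-\varepsilon-\varepsilon'$ and $\bp\cdot\bq=p^2/2+\varepsilon-\varepsilon'$. This gives $P=W-\gamma E/2$ and
\begin{equation}\label{T}
W=\frac{\sqrt{SS'}}{2}(u+u')+\frac{p^2(1-SS')}{8\sqrt{SS'}},\qquad
T=\frac WE-\frac{(\varepsilon-\varepsilon')(S-S')}{2p^2\sqrt{SS'}} .
\end{equation}
Thus $T=O(q^{-2})$ at large $q$, and $M$ converges. In $K$ we write $P^2/E=W^2/E-(\gamma W-\gamma^2E/4)$, where
\begin{equation}
\gamma W-\frac{\gamma^2E}{4}=\frac{p^2(S^{-1}-S)+2S(u+u')-(\varepsilon+\varepsilon')(S^{-1}+S)}{16}+(\bq\leftrightarrow\bq').
\end{equation}
The two terms have equal integrals. In the first, $\varepsilon'$ may be replaced by $\varepsilon+p^2/2$ because $S$ is even in $\bq$. Using $\varepsilon(S^{-1}-S)=2Su$ and symmetrizing again, we find
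\begin{equation}\label{K2}
nK(\bp)=\frac{n_dp^2}{4}-\int_q\Big[\frac{(S-S')(u-u')}{8}+\frac{W^2}{E}\Big].
\end{equation}
At $p=0$ this is
\begin{equation}\label{K0}
nK(0)=-\int_q\frac{\omega\tau^2}{8}=\int_q\frac{u^2(1-S^3)}{q^2}=\frac{2}{\pi^2}\av{u^{5/2}} .
\end{equation}
We fix $y$ by requiring $nU+K(0)=u$, that is,
\begin{equation}\label{gap}
y=y_0+24\lambda I_5(y).
\end{equation}
This is the self-consistency condition of Ref.~\cite{ZY}, written with the total density. The sound velocity is $v^2(\theta)=b(y+\cos^2\theta)$, in agreement with that work. In particular $v_\perp^2=by$ and $v_z^2=b(1+y)$.

Finally, we subtract the symmetrized first integral in Eq.~(\ref{K0}) from Eq.~(\ref{K2}). In $W^2$ we put $SS'(u+u')^2=\omega\omega'\tau\tau'+SS'(u-u')^2$. The first piece combines with $K(0)$ into a sum of squares. The second combines with $(S-S')(u-u')$ through the lower identity (\ref{id}). The result is
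\begin{align}
n[K(\bp)-K(0)]&=\frac{n_dp^2}{4}+\int_q(H-G),\label{dK}\\
H&=\frac{(\omega\tau-\omega'\tau')^2+\omega\omega'(\tau-\tau')^2}{16E},\notag\\
G&=\frac{1-SS'}{8E}\Big[(u-u')(\varepsilon-\varepsilon')+p^2(u+u')+\frac{p^4(1-SS')}{8SS'}\Big].\notag
\end{align}
The function $H$ is nonnegative, bounded, and $O(p^2/q^4)$ at large $q$, so $\int_qH$ is finite and vanishes as $p\to0$. The integral of $|G|$ is bounded next.

\textit{Stability at all wavelengths.} Let $\chi$ be the angle between $\bq$ and $\bq'$. The difference of the projectors onto these two directions has eigenvalues $0$ and $\pm\sin\chi$, so $|u-u'|\le b\sin\chi$. In the triangle with sides $q,q',p$, let $\beta$ and $\beta'$ be the angles opposite $q$ and $q'$. The law of sines gives $(q^2-q'^2)\sin\chi=p^2\sin(\beta-\beta')$. Hence
\begin{equation}
|(u-u')(\varepsilon-\varepsilon')|\le bp^2/2 .
\end{equation}
Since $G$ is symmetric in $\bq$ and $\bq'$, it suffices to consider the region $S\le S'$. There
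\begin{equation}
1-SS'\le\tau,\qquad \frac{u+u'}{E}\le\frac{\tau}{2S},\qquad
SS'E=\varepsilon S'+\varepsilon'S\ge\frac{Sp^2}{4}.
\end{equation}
The second inequality holds because $u/\omega=(1-S^2)/2S$ decreases with $S$. The third uses $\varepsilon+\varepsilon'\ge p^2/4$. Together with $E\ge\omega$, they bound the three terms of $G$:
\begin{equation}
|G|\le\frac{p^2}{16}\Big[\frac{b\tau}{\omega}+\frac{\tau^2}{S}+\frac{\tau^2}{S}\Big].
\end{equation}
We integrate the right side over all $\bq$ with Eq.~(\ref{radial}) and double the result to cover $S>S'$. This gives
\begin{equation}
\int_q|G|\le p^2\Big[\frac{b\av{u^{1/2}}}{4\pi^2}+3n_d\Big]\le\frac{21}{4}n_dp^2 ,
\end{equation}
where we used $\av{u^{3/2}}\ge\av{u}\av{u^{1/2}}$ and $\av u\ge b/3$. Since $H\ge0$, it follows that $K(\bp)-K(0)\ge-5p^2n_d/n$. With Eq.~(\ref{gap}) we obtain
\begin{equation}\label{bound}
nU(\bp)+\frac{p^2}{4}+K(\bp)\ \ge\ v^2(\theta)+\frac{p^2}{4}\Big(1-20\,\frac{n_d}{n}\Big)
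\end{equation}
for every $\bp$ and every $y\ge0$, including the threshold $y=0$.

A standard sign argument turns this static bound into a dynamical one. A growing mode has ${\rm Im}\,\Omega>0$, so $\Omega^2$ is either nonreal or negative. We have
\begin{equation}
{\rm Im}\,[\Omega^2(1+M)]={\rm Im}(\Omega^2)\Big[1+\frac{p^2}{n}\int_q\frac{E^3T^2}{|E^2-\Omega^2|^2}\Big].
\end{equation}
The right side of Eq.~(\ref{pole}) is real, so a nonreal $\Omega^2$ is excluded. For $\Omega^2<0$ we have $M\ge0$, and the left side takes all negative values and no others. A growing mode therefore exists exactly when the right side of Eq.~(\ref{pole}) is negative. By Eq.~(\ref{bound}), \emph{if $v_\perp^2\ge0$ and $n_d/n\le1/20$, there is no growing mode at any momentum.}

The proof used only that $u$ is a nonnegative quadratic form in $\bq/q$ whose largest and smallest eigenvalues differ by $b$. It therefore also covers reversed and nonaxial dipolar interactions.

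\textit{The phonon dispersion.} We now expand in $p$ at fixed $y>0$. Define $D=(q/p)\,\bp\cdot\nabla_\bq$ and
\begin{equation}
\ell=D\ln\varepsilon=\frac{2\bp\cdot\bq}{pq},\qquad
w=D\ln u=\frac{x(2\cos\theta-x\ell)}{\nu},\qquad \Delta=\ell-w,
\end{equation}
where $\nu=y+x^2$. For an even function, $F-F'\simeq(p/q)DF$. Equation (\ref{modes}) gives $D\ln S=\tau\Delta/2$, $D\ln\tau=-S^2\Delta$ and $D\ln(\omega\tau)=w+\tau\Delta/2$. To leading order, Eqs.~(\ref{T}) and (\ref{dK}) become
\begin{equation}
H-G=\frac{p^2\tau^2}{64S}\Big[\Big(\frac{\tau^2}{4}+S^4\Big)\Delta^2-S^2w\Delta-4\Big],\qquad
T=\frac{\tau}{4}\Theta,\quad \Theta=1-\frac{\ell\Delta}{2}.
\end{equation}
The radial integrals follow from Eq.~(\ref{radial}):
\begin{align}
K(\bp)-K(0)&=-\frac{\lambda p^2}{4}k(\theta),&
k&=\frac14\av{\nu^{3/2}(32-7\Delta^2+8w\Delta)},\label{k}\\
M&=\frac{\lambda p^2}{4b}j(\theta),& j&=\av{\nu^{1/2}\Theta^2}.\label{j}
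\end{align}
On the phonon branch both remainders are $O(p^4\ln p)$. Indeed, the integrands are even in $\bp$ at fixed $\bq-\bq'$, and at small momenta they are homogeneous of degree one in $(\bp,\bq,\Omega)$. The next Taylor term thus behaves as $p^4/q^3$. The region $q\lesssim p$ contributes $O(p^4)$, with at most a logarithm from the collinear zero of $E-\Omega$.

For $k$ we integrate by parts on the sphere, where $\av{DF}=\av{\ell F}$. Taking $F=\ell\nu^{3/2}$ and $D\ell=2-\ell^2/2$ gives $\av{\nu^{3/2}\ell w}=\av{\nu^{3/2}(\ell^2-4/3)}$. Hence
\begin{equation}
k=\frac23I_3+\frac{15}{4}\av{\nu^{3/2}(\ell^2-w^2)}=k_\perp\sin^2\theta+k_z\cos^2\theta .
\end{equation}
The remaining average is $2y\int_0^1(1-x^2)(y+2x^2)\nu^{-1/2}dx$ for $\theta=\pi/2$, and $4(1+y)\int_0^1x^2(y+2x^2-1)\nu^{-1/2}dx$ for $\theta=0$. These integrals and those below reduce to
\begin{equation}
s=\sqrt{1+y},\qquad \Lambda=I_{-1}=\ln\frac{1+s}{\sqrt y},
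\end{equation}
through $x^2=\nu-y$ and the recursion $(l+1)I_l=s^l+lyI_{l-2}$. We find $I_3=[(2+5y)s+3y^2\Lambda]/8$ and
\begin{align}
k_\perp&=\tfrac23I_3+\tfrac{15}{8}\,y\,[(2+y)s-y^2\Lambda],\notag\\
k_z&=\tfrac23I_3+\tfrac{15}{4}\,y(1+y)[(2+y)\Lambda-s].\label{kk}
\end{align}

For $j$, let $\varphi$ be the azimuth of $\bq$ measured from $\bp$, and set
\begin{equation}
Z=x^2\Big(\frac{1+y}{\nu}-2\Big),\qquad X=x\sqrt{1-x^2}\Big(\frac{1+2y}{\nu}-4\Big).
\end{equation}
Then
\begin{equation}
\Theta=(1+2Z)\cos^2\theta-Z\sin^2\theta+X\sin2\theta\cos\varphi-(1+Z)\sin^2\theta\cos2\varphi .
\end{equation}
After averaging $\Theta^2$ over $\varphi$, we need $I_1=(s+y\Lambda)/2$ and
\begin{align}
\int_0^1\!\sqrt\nu\,Z\,dx&=\tfrac14y\,[s-(2+y)\Lambda],\notag\\
\int_0^1\!\sqrt\nu\,Z^2dx&=\tfrac1{12}(2+32y+33y^2)s-\tfrac14y(6+18y+11y^2)\Lambda,\notag\\
\int_0^1\!\sqrt\nu\,X^2dx&=(1+\tfrac{19}{2}y+19y^2+11y^3)\Lambda-(\tfrac{13}{6}+\tfrac{35}{3}y+11y^2)s .
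\end{align}
They give $j=j_z\cos^4\theta+j_\times\cos^2\theta\sin^2\theta+j_\perp\sin^4\theta$, with
\begin{align}
j_z&=(\tfrac76+\tfrac{35}{3}y+11y^2)s-y(\tfrac{15}{2}+19y+11y^2)\Lambda,\notag\\
j_\times&=(2+26y+\tfrac{113}{2}y^2+33y^3)\Lambda-(5+\tfrac{69}{2}y+33y^2)s,\notag\\
j_\perp&=\tfrac18(4+34y+33y^2)s-\tfrac18y(20+56y+33y^2)\Lambda .\label{jj}
\end{align}
Inserting Eqs.~(\ref{k}) and (\ref{j}) in the pole equation, we obtain the phonon energy
\begin{gather}
\Omega^2=v^2(\theta)p^2+\frac{p^4}{4}\,[1-\lambda C(\theta)]+O(p^6\ln p),\label{disp}\\
C(\theta)=k(\theta)+(y+\cos^2\theta)\,j(\theta).\notag
\end{gather}
The first term is the result of Ref.~\cite{ZY}. The correction $\lambda C$ is of the same order in the gas parameter as the LHY shift of the velocity.

The contact gas provides a check. It is the limit $y\to\infty$ at fixed $by$, where $k\to\frac{17}{3}y^{3/2}$ and $j\to\frac{7}{15}y^{1/2}$. Both become independent of $\theta$, as they must, and $\lambda C\to\frac{23}{15}n_d/n$.

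\textit{The EGPE with gradient terms.} The usual EGPE and the modified one of Ref.~\cite{ZY} add no gradient terms to the mean-field equation, so both give $C=0$. The static part of the missing correction can be read from Eq.~(\ref{k}). Let $f^2$ be the total density. By axial symmetry, a local energy with two derivatives is a sum of the terms $(\partial_if)^2$ with density-dependent coefficients. These are fixed by the response of the uniform gas at each density, which gives
\begin{equation}
\delta E=-\sqrt{\frac{3\add^3}{\pi}}\int d^3r\,f\sum_ik_i(\partial_if)^2,\qquad k_x=k_y=k_\perp .
\end{equation}
To this order the $k_i$ may be evaluated at $y=\max(y_0,0)$, which does not depend on the density. The stationary equation becomes
\begin{equation}\label{egpe}
\mu f=L_{GP}f+\frac12\sqrt{\frac{3\add^3}{\pi}}\sum_ik_i\big[2f\partial_i^2f+(\partial_if)^2\big],
\end{equation}
where $L_{GP}$ is the usual EGPE operator \cite{Wachtler} evaluated with $f$. Because $f^2$ is the total density, the mean-field term needs no depletion correction. In the contact limit the coefficient of the bracket is $\frac{17}{18}\sqrt{a_s^3/\pi}$. This is exactly the value in Eq.~(2) of Braaten and Nieto \cite{BN}.

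For small oscillations, Eq.~(\ref{j}) requires one more term in the Lagrangian density,
\begin{equation}
\delta\mathcal L=\frac{\sqrt b}{96\pi^2}\big[j_z(\partial_z^2\Phi)^2+j_\times(\partial_z\nabla_\perp\Phi)^2+j_\perp(\nabla_\perp^2\Phi)^2\big].
\end{equation}
It describes the inertia of the zero-point modes in a nonuniform flow. With $\delta E$ and $\delta\mathcal L$ included, the linearized theory reproduces Eq.~(\ref{disp}).

\textit{Application to dipolar droplets.} The function $y-24\lambda I_5(y)$ equals $-4\lambda$ at $y=0$ and has slope $1-15n_d/n$. It is therefore increasing throughout the range $n_d/n\le1/20$. Suppose that $\lambda\le1/40$. From $I_3(1/4)<0.49$ and $I_5(1/4)<0.40$, the point $y=1/4$ lies in this range and the function is positive there. Equation (\ref{gap}) then has a unique solution in the range for every $y_0$ between $-4\lambda$ and $0$, and Eq.~(\ref{bound}) applies to it.

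For $y_0<-4\lambda$ there is no solution in the range. With the reference value $y=0$, the right side of Eq.~(\ref{pole}) is then negative at small transverse $\bp$, and a growing mode exists. Thus, for $\lambda\le1/40$ and $a_s\le\add$, the one-loop spectrum is stable at all momenta if and only if
\begin{equation}\label{crit}
a_s\ge\add\Big(1-24\sqrt{3n\add^3/\pi}\Big).
\end{equation}
No roton-like instability precedes the phonon instability. For the $^{166}$Er density $3.3\times10^{21}\,{\rm m}^{-3}$ considered in Ref.~\cite{ZY}, with $\add=65.5$ Bohr radii, $\lambda\simeq0.023$ lies within the assumed range.

In the bulk of a long self-bound droplet, the energy density is $nb(y_0/2+16\lambda/15)$ to leading order. The pressure vanishes at $y_0=-16\lambda/5$, so $y=4\lambda/5$ is small and positive. For small $y$, Eqs.~(\ref{kk}) and (\ref{jj}) give
\begin{equation}\label{Cdrop}
C=\frac16+\cos^2\theta\Big[\frac76\cos^4\theta+\Big(2\ln\frac{2v_z}{v_\perp}-5\Big)\cos^2\theta\sin^2\theta+\frac12\sin^4\theta\Big]+O(y\ln y).
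\end{equation}
The static correction becomes isotropic, $k_\perp=k_z=1/6$. The inertial correction grows logarithmically for oblique phonons, because their flow shears the plane of soft modes. At zero pressure, $2\ln(2v_z/v_\perp)\simeq\ln(5/\lambda)$. The $y\ln y$ terms have large coefficients, so the full expressions should be used at experimental densities.

The soft modes also change the damping. Writing ${\rm Im}\,\Omega=-\Gamma$, we find from Eq.~(\ref{pole})
\begin{equation}\label{Gamma}
\Gamma=\frac{\pi\omega_\bp p^2}{4n}\int_qT^2\,\delta(E-\omega_\bp).
\end{equation}
Take $\bp$ along $z$. For $p\ll v_\perp$ the decay is collinear, $q=\zeta p$, and Eq.~(\ref{T}) gives $T^2=\frac94\zeta(1-\zeta)$. The phase space is $\omega_\bp^2\zeta(1-\zeta)d\zeta/(4\pi^2v_\perp^2v_z)$. Hence $\Gamma=3v_z^2p^5/(640\pi nv_\perp^2)$, the anisotropic form of Beliaev's law \cite{Beliaev,Pastukhov}. Its coefficient diverges at the threshold.

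At $y=0$, Eq.~(\ref{Gamma}) can be evaluated for all $p$. The energy $\omega$ is now the length of the plane vector $(\sqrt b\,q_z,\,q^2/2)$. Consider the sphere $\bq\cdot\bq'=0$, on which $q^2=pq_z$. There $\omega=(q_z/p)\omega_\bp$ and $\omega'=(q_z'/p)\omega_\bp$, so energy is conserved. There are no other solutions. Outside the sphere $q^2+q'^2>p^2$, and the triangle inequality gives $E>\omega_\bp$. Inside it $E<\omega_\bp$, since $E$ increases with $q_\perp$ at fixed $q_z$.

On the sphere $S=S'=S_\bp$ and $u+u'=b$, so Eq.~(\ref{T}) gives the constant $T=\tau_\bp/2$. Also $\partial E/\partial q_\perp^2=S_\bp$, so $\int_q\delta(E-\omega_\bp)=p/(8\pi^2S_\bp)$. Using $\omega_\bp\tau_\bp=2bS_\bp$, we obtain
\begin{equation}\label{damp}
\Gamma=\frac{b^2S_\bp^2\,p}{16\pi n}=\frac{9\pi n\add^2\,p^3}{p^2+48\pi n\add}.
\end{equation}
For phonons this is $\Gamma=\frac{3}{16}\add p^3$, which does not depend on the density. For large $p$, $2\Gamma$ tends to the collision rate $18\pi\add^2np$. This agrees with the Born cross section $18\pi\add^2$ of two identical bosons with $a_s=\add$ colliding along $z$. Since $v_\perp$ enters $\omega$ only through $v_\perp^2+q^2/4$, the $p^5$ law in a droplet crosses over to Eq.~(\ref{damp}) at $p\sim v_\perp$.

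These results concern the linear stability and the spectrum of the uniform bulk. They do not address nucleation or surface modes, and we have not bounded higher loops. Power counting indicates that higher loops are not enhanced near the threshold. In the soft region, $q_\perp\sim\sqrt{by}$ and $q_z\sim y\sqrt b$, a loop integral scales as $y^3$, a propagator as $1/y$ and a vertex of Eq.~(\ref{L}) as $y$. An extra soft loop thus costs $\lambda y^2$, compared with $\lambda$ for a loop at $q\sim\sqrt b$. The two-loop terms, which involve a three-body coupling \cite{BN}, will shift the threshold (\ref{crit}) at the next order in $\lambda$.

\textit{Concluding remarks.} We have extended the Beliaev theory of dipolar droplets from the sound velocity to finite momentum. At one-loop order and for depletion up to $5\%$, a real transverse sound velocity guarantees dynamical stability at every wavelength. The phonon dispersion (\ref{disp}) and the gradient terms of the EGPE follow in closed form and depend only on $n$, $a_s$ and $\add$. The angular dependence (\ref{Cdrop}) and the cubic damping law (\ref{damp}) are absent from the local density approximation, and could be tested by Bragg spectroscopy of a nearly uniform dipolar gas close to the threshold.

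\end{document}
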